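\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Real Du Val surfaces and convexity]
{Real singular rational surfaces: a convexity proof of the
Catanese--Mangolte bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a real projective surface which is geometrically rational and has Du
Val singularities. Catanese and Mangolte proved that a component of the
topological normalization of $X(\R)$ carries at most 4 singular points, once the
nonseparating points of type $A^-$ are discarded. This gives the sharp bound,
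proposed by Koll\'ar, for the number of multiple fibres or of lens spaces in an
orientable real threefold fibred by rational curves over such a surface.

We give a short proof which needs no classification of branch curves. On a Del
Pezzo surface of degree 1, a parity argument shows that the component lies on
one side of the plane through any three of the points in question. By convexity
all these points are coplanar, and then they are zeros of a binary quartic, or
double zeros of a binary sextic.
\end{abstract}

\maketitle

\tableofcontents

\section*{INTRODUCTION}

The birational geometry of a real algebraic variety limits the topology of its
real locus. The classical instance is the theorem of Comessatti \cite{Co14}: on
a smooth geometrically rational surface, an orientable real component is a
sphere or a torus.

Koll\'ar took up the same problem for threefolds by means of the minimal model
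program \cite{KoII,KoIII,KoIV}. For a threefold fibred by rational curves, he
found that the multiple Seifert fibres of the real locus come from singular
points of the base surface. He bounded their number by 6 when the base is
geometrically rational, and asked whether 4 is the right bound
\cite[Remark~1.2]{KoIII}. Catanese and Mangolte answered this question with the
following result, of which this note gives a new proof. The terminology is
recalled in Section~\ref{sec:dv}.

\begin{teo}[{\cite[Theorem~0.1]{CM08}}]\label{teo:main}
Let $X$ be a geometrically rational real projective surface with Du Val
singularities. Let $\PPP_X$ consist of the real singular points which are not of
type $A^-$, together with the globally separating points of type $A^-$. Then,
for every connected component $M$ of the topological normalization
$\overline n\colon\overline{X(\R)}\to X(\R)$,
$$
\#\bigl(\overline n^{-1}(\PPP_X)\cap M\bigr)\leq 4 .
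$$
\end{teo}

Note that a singular point is counted here once for each of its preimages
in~$M$.

To state the application, let $W$ be a smooth real projective threefold fibred
by rational curves, with $W(\R)$ orientable, and let $N$ be a component of
$W(\R)$. After removing all connected summands $\PP^3(\R)$ and $S^1\times S^2$,
one is left with a Seifert fibred manifold or a connected sum of lens spaces
\cite[Theorem~1.1]{KoIII}. Write $k(N)$ for the number of multiple fibres,
respectively of lens spaces.

\begin{cor}[{\cite[Corollary~0.2]{CM08}}]
If the base of the fibration is geometrically rational, then $k(N)\leq4$.
\end{cor}

The passage to the corollary is Koll\'ar's reduction (\cite{KoII} and
\cite[6.8, 8.1, 8.2]{KoIII}, see \cite[Section~3]{CM08}), in which we change
nothing. It bounds $k(N)$ by the number of singular points
$x^2+y^2=z^{\mu+1}$, other than globally nonseparating nodes, on one component
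$M$ for a surface as in Theorem~\ref{teo:main}. These points belong to $\PPP_X$.

The only earlier proof of Theorem~\ref{teo:main} known to us is that of
\cite{CM08}, on which the sequel \cite{CM09} also relies. It reduces to a Del
Pezzo surface of degree 1, a double cover of a quadric cone. It then sorts the
branch curves by their irreducible components, tangencies and singularities, and
inspects the regions cut out by thirteen real configurations. We keep the
reduction and replace the classification by two observations: a circle divided
into three arcs cannot lie alternately in and out of $M$, and a tetrahedron with
vertices on four distinct generators of a circular cylinder meets the cylinder
nowhere else.

The closest antecedent of our argument is \cite[Lemma~2.1]{CM09}, whose idea is
credited there to Brugall\'e. It uses the plane section through three cusps to
exclude a branch curve with four real cusps. The lifting of tritangent plane
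sections to curves on the double cover is classical, see \cite{FK} for the real
case. Lemma~\ref{lem:inv} and Proposition~\ref{prop:cb} are due to Koll\'ar
\cite[9.7, 9.8]{KoIII}, and are proved again here. Thus the proof of
Theorem~\ref{teo:main} quotes only the minimal model program for surfaces and
textbook facts about Del Pezzo surfaces.

Section~\ref{sec:dv} contains the definitions, the reduction and a local lemma
on double covers. Section~\ref{sec:dp} contains the new argument for Del Pezzo
surfaces. In Section~\ref{sec:cb} the same local lemma disposes of conic
bundles, and the theorem follows.

\section{Du Val surfaces over the reals}\label{sec:dv}

In this section we prepare the reduction to two kinds of surfaces, both given by
equations of the form $z^2=f$, and we study such equations locally.

A \emph{Du Val surface} is a projective surface whose singularities are rational
double points. Let $X$ be a real one. The \emph{local components} at a real
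singular point $P$ are the connected components of a small punctured conical
neighbourhood of $P$ in $X(\R)$. The \emph{topological normalization}
$\overline{X(\R)}$ is obtained from the 2-manifold $X_{\reg}(\R)$ of smooth real
points by adding one point for each local component at each singular point.
(Isolated real points play no role.) Its components $M$ therefore correspond to
the components $U$ of $X_{\reg}(\R)$, and we work with the latter.

A point is \emph{of type $A^-_\mu$}, $\mu\geq1$, if it has the real analytic
equation
$$
x^2-y^2=z^{\mu+1}.
$$
For $\mu$ odd there are two local components, distinguished by the sign of $x$.
The point is \emph{globally separating} if $\mu$ is odd and these lie in
different components of $X_{\reg}(\R)$.

\begin{df}
For a component $U$ of $X_{\reg}(\R)$, let $\PPP(U)$ be the set of points of
$\PPP_X$ in the closure of $U$. Let $m(U)$ be the number of local components at
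these points which are contained in $U$.
\end{df}

Theorem~\ref{teo:main} says that $m(U)\leq4$. By the definition of $\PPP_X$:
\begin{equation}\label{eq:sep}\tag{$*$}
\parbox{0.8\textwidth}{if $P\in\PPP(U)$ is of type $A^-_\mu$, then $\mu$ is odd
and exactly one of the two local components at $P$ lies in $U$.}
\end{equation}

The \emph{$(1,n)$-blow-up} of a smooth point with local coordinates $x,y$ is the
surface $sx=ty^n$, where $(s:t)\in\PP^1$. For $n=1$ it is the usual blow-up. For
$n\geq2$, at a real point with real coordinates, it creates one singular point,
of type $A^-_{n-1}$. We use the minimal model program in the following form,
where $\rho$ is the Picard number over $\R$.

\begin{teo}[{\cite[Section~9]{KoIII}, \cite[2.5, 2.6]{KoIV}}]\label{teo:mmp}
Every real Du Val surface is obtained, by successive $(1,n)$-blow-ups of smooth
real points and of conjugate pairs of smooth points, from a real Du Val surface
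$Y$ of one of the following kinds:
\begin{itemize}
\item $Y$ is a Del Pezzo surface, that is, $-K_Y$ is ample;
\item $\rho(Y)=2$ and $Y$ is a conic bundle, that is, a family of conics in a
$\PP^2$-bundle over a smooth curve;
\item $K_Y$ is nef.
\end{itemize}
\end{teo}

\begin{lem}\label{lem:inv}
If $X\to Y$ is one of these blow-ups, there is a bijection between the
components of $X_{\reg}(\R)$ and those of $Y_{\reg}(\R)$ which preserves $m$.
\end{lem}

\begin{proof}
Only the case of a real centre $P$ needs an argument. A small punctured disc
around $P$ is connected, and its preimage is dense in a neighbourhood of the
exceptional curve in $X(\R)$. So the smooth points of this neighbourhood form a
connected set, and both sets of components are identified with that of
$Y_{\reg}(\R)\setminus\{P\}$. For the same reason the new singular point, if
any, is not globally separating. Being of type $A^-$, it is not in $\PPP_X$.
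\end{proof}

\begin{lem}\label{lem:deg}
Let $Y$ be a real Du Val Del Pezzo surface of degree $d=K_Y^2\geq2$ with a
smooth real point. Its blow-up at a general smooth real point is a Du Val Del
Pezzo surface of degree $d-1$.
\end{lem}

\begin{proof}
Let $S$ be the minimal resolution of $Y$. If we blow up a point $P\in S$ off the
$(-2)$-curves, the anticanonical class stays nef and big, and so is positive on
all curves other than $(-2)$-curves (\cite{Dem80}, \cite[Section~8.1]{Dol12}).
A new $(-2)$-curve would come from a curve $C$ of multiplicity $e\geq1$ at $P$
with $-K_S\cdot C=e$ and $C^2=e^2-2$. The Hodge index theorem gives
$d(e^2-2)\leq e^2$. So either $e=1$ and $C$ is one of the finitely many
$(-1)$-curves, or $d=e=2$, $C\in|-K_S|$, and $P$ is a ramification point of the
anticanonical double cover of $\PP^2$. The smooth real points are Zariski dense,
so we can avoid both cases.
\end{proof}

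Consider now an isolated singular point $z^2=f(x,u)$ at the origin, with $f$
real analytic. The real half-branches of the reduced curve $f=0$ divide a small
punctured disc into sectors, on which the sign of $f$ alternates. The two sheets
over a positive sector are glued along its sides. Hence \emph{the local
components correspond to the positive sectors}, unless there is no half-branch
at all. In that case there are two local components if $f>0$ on the punctured
disc, and none if $f<0$. A curve of multiplicity $e$ has at most $2e$ real
half-branches, so in all cases
\begin{equation}\label{eq:mult}
\#\{\text{local components}\}\leq\operatorname{mult}_0 f .
\end{equation}

\begin{lem}\label{lem:side}
Let a real surface with isolated singularities be given locally by
$$
z^2=f(x,u)=f_0(x)+f_1(x)u+\cdots,\qquad\text{where } f_0\leq0,
$$
and let $P$ be a real point of it with $u=0$.
\begin{enumerate}
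\item If $P$ is smooth, $u$ does not change sign on the real locus near $P$.
\item If $P$ is singular, $u$ does not change sign on any local component at
$P$. The number $r$ of local components with a given sign of $u$ satisfies
$$
r\leq\tfrac12\ord_P f_0\ \text{ if } f_0\not\equiv0,\qquad
r\leq\ord_P f_1<\infty\ \text{ if } f_0\equiv0 .
$$
\end{enumerate}
\end{lem}

\begin{proof}
At $P$ we have $z^2=f_0\leq0$, so $z=f_0=f_0'=0$. We take $P$ as the origin and
write $f=f_0+ug$, so that $g(x,0)=f_1(x)$.

(1) Smoothness forces $g(P)\neq0$, and $ug=z^2-f_0\geq0$ on the real locus.

(2) No positive sector meets the axis $u=0$, which proves the first assertion.
Suppose that $r$ positive sectors lie in, say, $u>0$. Their sides are $2r$
distinct half-branches. Each side not contained in the axis meets the line
$u=\varepsilon$, for small $\varepsilon>0$, at a point which tends to $P$ as
$\varepsilon\to0$.

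If $f_0\not\equiv0$, no side is contained in the axis. So $2r$ distinct zeros of
$f(\cdot,\varepsilon)$ tend to $0$, and $\ord_Pf_0\geq2r$ by Rolle's theorem.

If $f_0\equiv0$, at most two sides are contained in the axis, and the same
argument applied to $g$ gives $\ord_Pf_1\geq2r-2$. Also
$1\leq\ord_Pf_1<\infty$, because $P$ is an isolated singular point. We conclude
since $\max(1,2r-2)\geq r$.
\end{proof}

\section{Du Val Del Pezzo surfaces of degree 1}\label{sec:dp}

The purpose of this section is to prove the following.

\begin{prop}\label{prop:dp}
If $X$ is a real Du Val Del Pezzo surface of degree 1, then $m(U)\leq4$ for
every component $U$ of $X_{\reg}(\R)$.
\end{prop}

The anticanonical ring presents $X$ as a surface
$$
z^2=F(x,y)=y^3+p(x)y+q(x),\qquad x=(x_0,x_1),
$$
in $\PP(1,1,2,3)$, where $p,q$ are real forms of degrees 4 and 6
(\cite[Expos\'e~V]{Dem80}, \cite[Section~8.3]{Dol12}). The only point $o$ of $X$
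with $x=0$ is smooth. At a singular point of $X$ we have $z=0$, and $y$ is a
multiple root of the cubic $F(x,\cdot)$. Hence \emph{distinct singular points
lie over distinct points $x\in\PP^1$}. For a real singular point $P_i$, we write
$l_i$ for a real linear form vanishing at $x(P_i)$.

By a \emph{section} we mean a curve $y=h(x)$, where $h$ is a real quadratic
form. Through any three real singular points there passes exactly one section.
The binary sextic
$$
F_h(x):=F(x,h(x))
$$
vanishes to order at least 2 at each singular point on the section. We call the
section \emph{nonpositive} if $F_h\leq0$ on $\R^2$; this includes the case
$F_h\equiv0$.

To picture the sections, we use the map
$$
\varphi\colon X(\R)\setminus\{o\}\to\R^3,\qquad
\varphi=\frac{(x_0^2-x_1^2,\ 2x_0x_1,\ y)}{x_0^2+x_1^2}.
$$
It is at most two-to-one, and its image lies on the cylinder $S^1\times\R$,
whose generators correspond to the points $x\in\PP^1(\R)$. The function
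$$
u_h:=\frac{y-h(x)}{x_0^2+x_1^2}
$$
is an affine function of $\varphi$, so each section is cut out by a plane.

Fix a component $U$ of $X_{\reg}(\R)$. For a nonpositive section,
Lemma~\ref{lem:side}(1) applies in the charts $x_i=1$ with $u=y-h(x)$, so $u_h$
does not change sign near any point of $U\setminus\{o\}$. This set is connected,
and the zeros of $u_h$ are nowhere dense in it. Therefore
\begin{equation}\label{eq:side}\tag{$**$}
\parbox{0.8\textwidth}{for a nonpositive section, either $u_h\geq0$ on all of
$U\setminus\{o\}$, or $u_h\leq0$ on all of $U\setminus\{o\}$.}
\end{equation}

\subsection*{One point}

We first see what happens at a singular point near which $F_h$ is positive.

\begin{lem}\label{lem:one}
Let a section pass through a real singular point $P$. Assume that $F_h$ vanishes
to order exactly 2 at $x(P)$ and is positive nearby. Then $P$ is of type
$A^-_\mu$ for some $\mu$. If $\mu$ is odd, each of the two analytic arcs of
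$X(\R)\cap\{y=h(x)\}$ through $P$ passes from one local component to the other.
\end{lem}

\begin{proof}
In affine coordinates $x$ and $u=y-h(x)$ we have $\partial^2F/\partial x^2>0$ at
$P$. The Morse lemma with parameter $u$ gives local coordinates $(\xi,u)$ in
which $F=\xi^2+g(u)$. As $P$ is an isolated singular point, $g$ has a finite
order $\mu+1\geq2$. After reparametrizing $u$, the surface is
$$
z^2-\xi^2=\pm u^{\mu+1},
$$
which is of type $A^-_\mu$. For $\mu$ odd, the local components are
distinguished by the sign of $z$ in the case $+$, and by the sign of $\xi$ in
the case $-$. The two arcs are the lines $u=0$, $z=\pm\xi$, along which both $z$
and $\xi$ change sign.
\end{proof}

\subsection*{Three points}

The separation hypothesis enters through the following parity argument.

\begin{lem}\label{lem:three}
The section through three distinct points $P_1,P_2,P_3$ of $\PPP(U)$ is
nonpositive.
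\end{lem}

\begin{proof}
The sextic $F_h$ has three double zeros, so $F_h=c\,(l_1l_2l_3)^2$ with
$c\in\R$. Suppose that $c>0$. Then
$$
y=h(x),\qquad z=\sqrt c\;l_1(x)l_2(x)l_3(x),\qquad x\in\PP^1(\R),
$$
is a circle in $X(\R)$. The points $P_i$ divide it into three open arcs. On
these $z\neq0$, so each arc consists of smooth points, and is either contained
in $U$ or disjoint from $U$. By Lemma~\ref{lem:one} and \eqref{eq:sep}, exactly
one of the two arcs ending at each $P_i$ lies in $U$. This is impossible,
because 3 is odd.
\end{proof}

\subsection*{Four points}

Convexity now forces all further points onto the same section.

\begin{lem}\label{lem:four}
The section through three distinct points $P_1,P_2,P_3$ of $\PPP(U)$ contains
$\PPP(U)$.
\end{lem}

\begin{proof}
Suppose that it misses $P_4\in\PPP(U)$. The four points $\varphi(P_i)$ lie on
distinct generators of the cylinder, so no three are collinear, and they span a
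tetrahedron $T$. By Lemma~\ref{lem:three} and \eqref{eq:side}, the set
$\varphi(U\setminus\{o\})$ lies on one side of the plane of each face. This is
the side of the opposite vertex, since that vertex is in the closure of the set.
Hence $\varphi(U\setminus\{o\})\subset T$.

But a nontrivial convex combination of distinct points of a circle lies strictly
inside the circle. So $T$ meets the cylinder only in its four vertices. This is
absurd, as $U$ is infinite and $\varphi$ is at most two-to-one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dp}]
Suppose that $m(U)\geq5$. We claim that $\PPP(U)$ lies on a nonpositive section.
If $\PPP(U)$ has at least three points, this follows from
Lemmas~\ref{lem:three} and~\ref{lem:four}.

Otherwise we use \eqref{eq:mult}. As $F$ is a monic cubic in $y$, it has
multiplicity at most 3 everywhere. So $\PPP(U)=\{P_1,P_2\}$, where $U$ contains
three local components at $P_1$ and at least two at $P_2$. Thus $P_1$ is a
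triple point of $F$, and $P_2$ is not of type $A^-$, by \eqref{eq:sep}. In
affine coordinates centred at $P_1$, the cubic part of $F$ contains $y^3$, so it
has a real factor $y-\lambda x$. Take the section which passes through $P_1$
with slope $\lambda$ and through $P_2$. Then $F_h=c\,l_1^4l_2^2$, and
$c\leq0$ by Lemma~\ref{lem:one} applied at $P_2$. This proves the claim.

Now put $u=y-h(x)$ and expand
$$
F=f_0+f_1u+\cdots,\qquad f_0=F_h,\quad f_1=3h^2+p .
$$
The binary forms $f_0$ and $f_1$ have degrees 6 and 4. By \eqref{eq:side}, $u$
has the same sign on all the local components counted by $m(U)$. Summing
Lemma~\ref{lem:side}(2) over $\PPP(U)$, we get $m(U)\leq3$ if $f_0\not\equiv0$,
and $m(U)\leq4$ if $f_0\equiv0$. Both contradict our assumption.
\end{proof}

\begin{oss}
If $\PPP(U)$ consists of four distinct points, then for the section containing
them $f_0\equiv0$ and $f_1$ has four simple zeros. So all four are ordinary
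nodes. This also rules out five of the seven configurations listed in
\cite[Section~2]{CM09}, namely those with four points.
\end{oss}

\section{Real conic bundles}\label{sec:cb}

It remains to treat the second outcome of the minimal model program.

\begin{prop}[Koll\'ar]\label{prop:cb}
Let $\pi\colon X\to A$ be a real conic bundle, where $X$ is a Du Val surface
with $\rho(X)=2$. Then $m(U)\leq4$ for every component $U$ of $X_{\reg}(\R)$.
\end{prop}

\begin{proof}
Let $\Sigma\subset A(\R)$ be the finite set of points with singular fibre. All
real singular points of $X$ lie over $\Sigma$. Let $u$ be a local parameter at a
point of $\Sigma$. Completing a square, we write $X$ near this fibre as
$$
z^2=f_0(x_0,x_1)+f_1(x_0,x_1)u+\cdots,\qquad (x_0:x_1:z)\in\PP^2,
$$
where the $f_i$ are real quadratic forms. Since the fibre is singular,
$f_0=c\,l^2$ for a nonzero linear form $l$. If $c>0$, the fibre is a pair of
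distinct real lines, and these together with an ample class give $\rho(X)\geq3$.
So $f_0\leq0$, and Lemma~\ref{lem:side} applies in the charts $x_i=1$, which
cover the fibre. By part (2), the singular points on the fibre have altogether
at most 2 local components on each of the sides $u\geq0$ and $u\leq0$.

By part (1), every point of $U$ has a neighbourhood whose image under $\pi$
meets exactly one component of $A(\R)\setminus\Sigma$. As $U$ is connected and
the fibres are nowhere dense in it, this is the same component $I$ for all
points of $U$. Hence each local component counted by $m(U)$ lies at an end of
$I$, on the side of $I$. There are at most two ends, so $m(U)\leq2+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
We may assume that $X$ has a smooth real point. By Lemma~\ref{lem:inv} we may
replace $X$ by the surface $Y$ of Theorem~\ref{teo:mmp}. The class $K_Y$ is not
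nef, because its pull-back to the minimal resolution is the canonical class of a
smooth geometrically rational surface. If $Y$ is a conic bundle with
$\rho(Y)=2$, we conclude by Proposition~\ref{prop:cb}. If $Y$ is a Del Pezzo
surface, Lemmas~\ref{lem:deg} and~\ref{lem:inv} reduce us to degree 1, and we
conclude by Proposition~\ref{prop:dp}.
\end{proof}

\begin{thebibliography}{Dem80}

\bibitem[CM08]{CM08} F.~Catanese, F.~Mangolte,
\emph{Real singular Del Pezzo surfaces and 3-folds fibred by rational curves,
I}, Michigan Math. J. \textbf{56} (2008), 357--373; arXiv:0705.0814.

\bibitem[CM09]{CM09} F.~Catanese, F.~Mangolte,
\emph{Real singular Del Pezzo surfaces and 3-folds fibred by rational curves,
II}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 531--557;
arXiv:0803.2074.

\bibitem[Co14]{Co14} A.~Comessatti,
\emph{Sulla connessione delle superficie razionali reali},
Ann. Mat. Pura Appl. (3) \textbf{23} (1914), 215--283.

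\bibitem[Dem80]{Dem80} M.~Demazure,
\emph{Surfaces de Del Pezzo, II--V}, in: S\'eminaire sur les singularit\'es des
surfaces, Lecture Notes in Math. \textbf{777}, Springer, 1980.

\bibitem[Dol12]{Dol12} I.~Dolgachev,
\emph{Classical algebraic geometry: a modern view},
Cambridge University Press, 2012.

\bibitem[FK]{FK} S.~Finashin, V.~Kharlamov,
\emph{Two kinds of real lines on real del Pezzo surfaces of degree 1},
arXiv:2102.04713.

\bibitem[KoII]{KoII} J.~Koll\'ar,
\emph{Real algebraic threefolds II. Minimal model program},
J. Amer. Math. Soc. \textbf{12} (1999), 33--83.

\bibitem[KoIII]{KoIII} J.~Koll\'ar,
\emph{Real algebraic threefolds III. Conic bundles},
J. Math. Sci. (New York) \textbf{94} (1999), 996--1020; arXiv:math/9802053.

\bibitem[KoIV]{KoIV} J.~Koll\'ar,
\emph{Real algebraic threefolds IV. Del Pezzo fibrations}, in: Complex analysis
and algebraic geometry, de Gruyter, 2000, 317--346; arXiv:math/9901022.

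\end{thebibliography}

\end{document}
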